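\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Partial regularity for third grade fluids]{Partial regularity for the three-dimensional stochastic third grade fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a partial regularity theory for fluids of grade three in a three-dimensional bounded domain, with multiplicative Wiener noise and data of arbitrary size. Almost surely, every global finite energy solution with initial datum in $H^3$ has a H\"older continuous velocity gradient on an open set whose time slices all have full measure. At the maximal time of the strong solution, the interior blow-up set has Hausdorff dimension at most one, and for axisymmetric flows it lies on the axis. The results are also new without noise. Since the equations have no smoothing effect, we propagate regularity along single particle trajectories, and we characterize the trajectories that remain regular.
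\end{abstract}

\maketitle

\noindent\textbf{MSC:} 35B65, 35R60, 60H15, 76A05.

\section{Introduction}

We study the regularity of large solutions of the equations of an incompressible fluid of grade three in a bounded domain $D\subset\R^3$,
\begin{multline}\label{eq1}
dv+\Big(-\nu\Delta y+(y\cdot\nabla)v+\sum_jv^j\nabla y^j-(\alpha_1+\alpha_2)\dv(A^2)-\beta\dv(|A|^2A)\Big)dt\\
=(-\nabla\mathbf P+U)\,dt+G(\cdot,y)\,d\mathcal W .
\end{multline}
Here $y$ is the divergence free velocity, $v=y-\alpha_1\Delta y$, and $A=A(y)=\nabla y+\nabla y^T$. The pressure is $\mathbf P$, the force is $U$, and $\mathcal W$ is a cylindrical Wiener process. The model describes shear thickening fluids with normal stress effects \cite{FR}. We assume $\nu\ge0$, $\alpha_1>0$ and $\beta>0$.

In the deterministic case, $H^3$ solutions exist for a short time, or globally for small data \cite{AC97,SV}. Busuioc and Iftimie \cite{BI04,BI06} constructed global $H^2$ solutions for large data, in the whole space and under Navier conditions. They proved uniqueness and propagation of $H^3$ regularity in two dimensions only. Paicu \cite{Paicu} constructed global solutions in the energy space $H^1$. With noise, the two-dimensional $H^2$ theory is in \cite{CDG}, and global three-dimensional martingale solutions were obtained in \cite{AC20} ($H^2$, Navier conditions) and \cite{NCT} ($H^1$, no-slip conditions). Tahraoui and Cipriano \cite{TC} proved that a unique strong $H^3$ solution exists up to a maximal stopping time $\mathbf t$.

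In three dimensions there are thus global weak solutions and local strong solutions, as for the Navier--Stokes equations. In the Newtonian case, the theorems of Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN} show that singularities occupy a small set. We know of no such result for \eqref{eq1}. The works above do not say whether the gradient of a large solution remains bounded on any open set up to time $\mathbf t$, or afterwards.

The Newtonian method is not available, because the term $\alpha_1\Delta\partial_ty$ removes the parabolic smoothing. The strain solves a transport equation
\[
\alpha_1(\partial_t+y\cdot\nabla)A+\beta|A|^2A=\text{a nonlocal cubic term of order zero}+\text{lower powers of }\nabla y .
\]
Regularity at a point must therefore be inherited from the initial datum, over the whole history of the particle. During that history the nonlocal term couples the particle to regions where the solution may already be singular.

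We prove three results (Theorems \ref{thm1}--\ref{thm3}).
\begin{enumerate}
\item A finite energy solution stays regular near a trajectory if and only if a maximal function of $\nabla y$ is square integrable along it. Almost every trajectory has this property. Hence the solution has a H\"older continuous gradient on an open set of full measure, for all times.
\item For $H^2$ solutions, the points at which a singularity is born at a given time form a set of Hausdorff dimension at most one. For axisymmetric solutions, with or without swirl, they lie on the axis.
\item The same conclusions hold for the interior blow-up set of the maximal solution of \cite{TC}.
\end{enumerate}
No local energy inequality or smallness is assumed, and the solution need not come from a particular approximation scheme. We do not decide whether singularities actually occur: global regularity for large data remains open. Our results are interior ones, and the regularity obtained is $C^{1,\delta}$ rather than $H^3$.

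The proof measures the oscillation of the strain on dyadic balls centred at one moving particle. The cubic term has a good sign at each scale. The nonlocal term is estimated through a Stokes system for the acceleration, and involves only larger scales. The resulting system of inequalities is triangular, so it closes without any information on neighbouring particles (Proposition \ref{main}).

Several ideas come from earlier work. Recentring on trajectories was used for the Navier--Stokes equations by Vasseur \cite{Vas} and Yang \cite{Yang}. Robinson and Sadowski \cite{RS} showed that almost every Navier--Stokes trajectory avoids the singular set. Maximal functions along trajectories are central in \cite{CDL}. Chae and Wolf used mean oscillations to study transport equations \cite{CW2}, and proved a local blow-up criterion for the Euler equations \cite{CW1}.

Section \ref{s2} fixes the setting and Section \ref{s3} states the results. Section \ref{s4} reduces the problem to a pathwise one. Section \ref{s5} contains the estimate along a trajectory, and Section \ref{s6} the proofs of the theorems.

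\section{Content of the study}\label{s2}

Let $D\subset\R^3$ be smooth, bounded and simply connected, with outer normal $\eta$. We write $(\nabla y)_{ij}=\partial_jy_i$, sum over repeated spatial indices, and set
\[
S=S(A)=|A|^2A,\qquad Q(\nabla y)=\alpha_1\big(\nabla y^TA+A\nabla y\big)+\alpha_2A^2 .
\]
After a change of pressure (see \cite[Appendix]{BI04}), the system reads
\begin{equation}\label{sys}
\begin{cases}
dv=\big(\dv\big(\alpha_1\,y\cdot\nabla A+\nu A+Q(\nabla y)+\beta S\big)-y\cdot\nabla y-\nabla\mathbf P+U\big)dt+G(\cdot,y)\,d\mathcal W,\\
\dv y=0,\qquad y(0)=y_0 .
\end{cases}
\end{equation}
We impose either the Navier conditions $y\cdot\eta=0$, $(A\eta)_{\rm tan}=0$, or the no-slip condition $y=0$ on $\partial D$.

\subsection{The functional setting}
Let $V$ be the space of divergence free $H^1$ fields with $y\cdot\eta=0$ on $\partial D$ (with $y=0$ in the no-slip case). It carries the product
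\[
(u,\phi)_V=(u,\phi)+\tfrac{\alpha_1}2\big(A(u),A(\phi)\big),
\]
where $(\cdot,\cdot)$ is the $L^2$ product. Let $W$ be the space of fields in $V\cap H^2$ satisfying the boundary conditions. For $g\in L^2(D)$, let $\mathcal Kg\in V$ solve $(\mathcal Kg,\phi)_V=(g,\phi)$ for all $\phi\in V$. Then $\mathcal K:L^2\to W$ is bounded; see \cite[Theorem 3]{BR} and \cite[Chapter IV]{Galdi}.

Throughout, $q=4/3$. For a ball $B$ of radius $\rho$ we use the averaged norm and the oscillation
\[
\|g\|_{p,B}=\Big(\frac1{|B|}\int_B|g|^p\Big)^{1/p},\qquad [g]_{p,B}=\inf_{c\ \rm const}\|g-c\|_{p,B}.
\]
Korn's and Morrey's inequalities give, for $p=2,4$,
\begin{equation}\label{korn}
[\nabla u]_{p,B}\le C[A(u)]_{p,B},\qquad \operatorname*{osc}_Bu\le C\rho\|\nabla u\|_{4,B}.
\end{equation}
By Korn's and Sobolev's inequalities, for each constant symmetric matrix $\bar A$ there is an affine field $\ell$ with
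\begin{equation}\label{kp}
A(\ell)=\bar A,\qquad \|u-\ell\|_{4,B}\le C\rho\|A(u)-\bar A\|_{2,B}.
\end{equation}

\subsection{The stochastic setting}
We use the noise of \cite{TC}. On a stochastic basis satisfying the usual conditions, $\mathcal W=\sum_ke_k\beta_k$ and $G(t,y)e_k=\sigma_k(t,y(\cdot))$. The Carath\'eodory functions $\sigma_k:[0,T]\times\R^3\to\R^3$ satisfy
\[
\sigma_k(t,0)=0,\qquad|\sigma_k(t,\lambda)-\sigma_k(t,\lambda')|\le c_k|\lambda-\lambda'|,\qquad\sum_kc_k^2<\infty .
\]
The norm of $(\sigma_k(t,y))_k$ in $W^{1,4}(D;\ell^2)$ is then at most $C\|y\|_{W^{1,4}}$. By stochastic integration in $L^4$ \cite{NVW}, if $y$ is predictable with paths in $L^2(0,T;W^{1,4})$, then
\begin{equation}\label{Z}
Z(t):=\int_0^tG(s,y)\,d\mathcal W\quad\text{has paths in }C([0,T];W^{1,4}(D)).
\end{equation}

\section{The main results}\label{s3}

We assume that $y_0$ is $\mathcal F_0$-measurable with values in $W\cap H^3$, and that $U$ is predictable with paths in $L^2(0,T;H^1(D))$.

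\begin{definition}\label{def1}
A \emph{finite energy solution} of \eqref{sys}, on some stochastic basis, is a predictable process $y$ with the following properties. Its paths are weakly continuous in $V$ and belong to $L^4(0,T;W^{1,4}(D))$. Almost surely, for all $t\in[0,T]$ and $\phi\in W$,
\begin{multline}\label{weak}
(y(t),\phi)_V=(y_0,\phi)_V+(Z(t),\phi)\\
+\int_0^t\Big[(U-y\cdot\nabla y,\phi)-(\nu A+Q(\nabla y)+\beta S,\nabla\phi)+\alpha_1(y_kA,\partial_k\nabla\phi)\Big]ds .
\end{multline}
\end{definition}

\begin{remark}
Under Navier conditions the tangential traction of the stress in \eqref{sys} vanishes, so \eqref{weak} has no boundary term \cite{BI06}. The global solutions of \cite{BI06,AC20} are finite energy solutions with paths in $L^\infty(0,T;H^2)$.

The no-slip solutions of \cite{NCT}, which exist when $3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le24\nu\beta$, are finite energy solutions too. The test fields there have compact support, but this makes no difference. By Hardy's inequality, \eqref{weak} is continuous for the norm $\|\phi\|_{W^{1,4}}+\|\operatorname{dist}(\cdot,\partial D)\nabla^2\phi\|_{L^2}$. Compactly supported fields are dense in $W$ for this norm: push $\phi$ inwards by $\varepsilon$ with a Piola transform and mollify at a smaller multiple of $\varepsilon$.
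\end{remark}

For a.e.\ $t$ the field $y(t)$ is continuous on $\overline D$, and $\|y\|_{L^\infty}\in L^4(0,T)$. So Carath\'eodory's theorem gives local solutions of the particle equation through every point, forward and backward in time.

\begin{definition}
A \emph{trajectory} on $[t_0,t_1]$ is an absolutely continuous curve $X:[t_0,t_1]\to D$ with $X'(t)=y(t,X(t))$ a.e. A trajectory is \emph{regular on $[0,t]$} if, for some $r>0$,
\[
\sup_{0\le s\le t}\|\nabla y(s)\|_{L^\infty(B(X(s),r))}<\infty .
\]
The time $t>0$ is the \emph{first singular time} of $X$ if $X$ is regular on $[0,s]$ for all $s<t$, but not on $[0,t]$. We set
\[
\mathcal S(t)=\{X(t):\ t\text{ is the first singular time of }X\}.
\]
\end{definition}

Define the maximal function $M(t,x)=\sup_{r>0}\|1_D\nabla y(t)\|_{4,B(x,r)}$.

\begin{theorem}\label{thm1}
Let $y$ be a finite energy solution and $0<\delta<1/4$. Almost surely, the following holds.
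\begin{enumerate}
\item[(i)] A trajectory $X$ is regular on $[0,t]$ if and only if
\begin{equation}\label{crit}
\int_0^tM(s,X(s))^2\,ds<\infty .
\end{equation}
In that case $\sup_{s\le t}\|\nabla y(s)\|_{C^\delta(B(X(s),r))}<\infty$ for some $r>0$. Every trajectory that is not regular has a first singular time.
\item[(ii)] The set $\mathcal R=\{(t,X(t)):\ 0\le t\le T,\ X\text{ regular on }[0,T]\}$ is open in $[0,T]\times D$. On $\mathcal R$, the gradient $\nabla y$ is continuous, and locally uniformly $\delta$-H\"older in $x$. For every $t\in[0,T]$,
\[
|\{x\in D:\ (t,x)\notin\mathcal R\}|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $y$ be a finite energy solution with paths in $L^\infty(0,T;H^2(D))$. Almost surely,
\[
\dim_{\mathcal H}\mathcal S(t)\le1\qquad\text{for every }t\in(0,T].
\]
If $y$ is axisymmetric, then every $\mathcal S(t)$ lies on the axis. In particular, every trajectory that stays off the axis is regular.
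\end{theorem}

We recall \cite[Theorem 3.1]{TC}. Consider Navier conditions and moduli with $|\alpha_1+\alpha_2|\le\sqrt{24\nu\beta}$. Assume $y_0\in L^p(\Omega;H^3)$ and $U\in L^p(\Omega\times(0,T);H^1)$ for some $p>4$. Then there is a unique maximal pathwise solution, defined up to a stopping time $\mathbf t\in(0,T]$ which is the increasing limit of stopping times $\tau_n$. Its paths lie in $L^\infty(0,\tau_n;H^3)$, and its $W^{2,4}$ norm is unbounded on $\{\mathbf t<T\}$. Its \emph{interior blow-up set} is
\[
\mathcal B=\{x\in D:\ \nabla y\text{ is unbounded on }(\mathbf t-r,\mathbf t)\times B(x,r)\text{ for every small }r>0\}.
\]

\begin{theorem}\label{thm3}
For the maximal strong solution, almost surely, $\mathcal B$ is closed in $D$ and
\[
\dim_{\mathcal H}\mathcal B\le1 .
\]
For each compact $K\subset D\setminus\mathcal B$ and $\delta<1/4$, the field $y(t)$ stays bounded in $C^{1,\delta}$ near $K$ as $t\uparrow\mathbf t$. If $y$ is axisymmetric, then $\mathcal B$ lies on the axis.
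\end{theorem}

\section{Reduction to a pathwise problem}\label{s4}

\subsection{Removing the noise and the inertia}
We set $f=y\cdot\nabla y-U$.

\begin{lemma}\label{split}
Almost surely, $y=w+z$, where $w$ and $z$ are divergence free and satisfy the following.
\begin{enumerate}
\item[(a)] For every $D'\Subset D$, $z\in L^4(0,T;W^{3,4}(D'))$ and $\sup_t\|z(t)\|_{H^3(D')}<\infty$.
\item[(b)] $w:[0,T]\to L^2(D)$ is absolutely continuous, and $\partial_tw\in L^{4/3}(0,T;L^2(D))$.
\item[(c)] Against divergence free test fields with compact support in $(0,T)\times D$,
\[
\alpha_1\partial_t\Delta w+\dv\big(\alpha_1\partial_k(y_kA)+\nu A+Q(\nabla y)+\beta S\big)=f .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0=\mathcal KZ$. By \eqref{Z} and interior Stokes regularity, $z_0$ is continuous with values in $W\cap W^{3,4}_{\rm loc}(D)$. Let $w_0=y-z_0$. Since $(z_0,\phi)_V=(Z,\phi)$, the stochastic term drops out of the equation for $w_0$. The integrand in \eqref{weak} is at most $C(1+\|y\|_{W^{1,4}}^3+\|U\|_{L^2})\|\phi\|_{H^2}$. Taking $\phi=\mathcal Kg$ with $g\in L^2$ gives $(w_0,\phi)_V=(w_0,g)$. Hence $w_0$ satisfies (b).

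Let $z_1$ be the Newtonian potential solving $\alpha_1\Delta z_1=1_Dw_0$ in $\R^3$. It is divergence free because $w_0\cdot\eta=0$. Set $z=z_0+z_1$ and $w=w_0-z_1$. Interior elliptic regularity gives (a), and (b) passes from $w_0$ to $w$. Finally $w_0-\alpha_1\Delta w_0=-\alpha_1\Delta w$ in $D$, which gives (c).
\end{proof}

From now on we fix a sample path for which Lemma \ref{split} holds. Fix also $\delta\in(0,1/4)$, an open set $D'\Subset D$ and a radius $R\in(0,1]$. The constants $C,c$, and those implicit in $\lesssim$, may depend on $\delta$, $D$, $D'$, $R$, the moduli, and $\sup_t(\|y\|_{H^1}+\|z\|_{H^3(D')})$. They never depend on a trajectory, a time interval or a dyadic index. Put
\[
\Theta(t)=1+\|y\|_{W^{1,4}}^4+\|z\|_{W^{3,4}(D')}^4+\|\partial_tw\|_{L^2}^{4/3}+\|U\|_{H^1}^2,\qquad\Theta\in L^1(0,T).
\]
On every ball of radius $2R$ contained in $D'$, Sobolev embeddings give
\begin{equation}\label{data}
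\|\nabla z\|_{C^{1/2}}\lesssim1,\qquad\|y\cdot\nabla A(z)\|_{C^{1/4}}+\|f\|_{L^4}\lesssim\Theta^{1/2}.
\end{equation}

\subsection{A Stokes system for the acceleration}
Write $D_t=\partial_t+y\cdot\nabla$, understood in divergence form, and set
\[
E=A(w),\qquad a=D_tw,\qquad h=\tr(\nabla w\nabla y).
\]
Then $\|a\|_{L^2(D')}\lesssim\Theta^{3/4}$. In the sense of distributions, $\dv a=h$ and
\begin{equation}\label{DtE}
D_tE=A(a)-\nabla w\nabla y-(\nabla w\nabla y)^T .
\end{equation}
Define the symmetric tensors
\[
F_0=\alpha_1\,y\cdot\nabla A(z)+\nu A+Q(\nabla y),\qquad F_1=F_0+\beta S-\alpha_1\big(\nabla w\nabla y+(\nabla w\nabla y)^T\big).
\]
Since $\Delta w=\dv E$, Lemma \ref{split}(c) and de Rham's theorem give, for a.e.\ $t$, a pressure $P$ such that
\begin{equation}\label{stokes}
\Sigma:=\alpha_1A(a)+F_1-PI,\qquad\dv\Sigma=f,\qquad\dv a=h .
\end{equation}
By \eqref{DtE},
\begin{equation}\label{strain}
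\alpha_1D_tE=\Sigma+PI-F_0-\beta S .
\end{equation}

Let $B(x,2R)\subset D'$. The $L^q$ norms of $F_1$, $h$ and $f$ on this ball are $\lesssim\Theta^{3/4}$. Interior Stokes regularity \cite[Chapter IV]{Galdi} therefore gives
\begin{equation}\label{top}
\|\nabla a\|_{q,B(x,R)}+[P]_{q,B(x,R)}\lesssim\Theta^{3/4}.
\end{equation}
To see this, subtract the whole space solution with the data cut off to $B(x,2R)$; the remainder is biharmonic. In particular,
\begin{equation}\label{DtEq}
D_tE\in L^{4/3}(0,T;L^{4/3}_{\rm loc}(D)).
\end{equation}

Let $\rho_j=2^{-j}R$ and $B_j=B(x,\rho_j)$. We abbreviate $\|\cdot\|_{p,j}=\|\cdot\|_{p,B_j}$ and $[\cdot]_{p,j}=[\cdot]_{p,B_j}$. The next lemma is a standard excess decay estimate.

\begin{lemma}\label{decay}
Let $g_i=[F_1]_{q,i}+[h]_{q,i}+\rho_i\|f\|_{q,i}$. For a.e.\ $t$ and all $j\ge0$,
\[
[\Sigma]_{q,j}\lesssim2^{-j/2}\Theta+\sum_{i=0}^j2^{-(j-i)/2}g_i .
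\]
\end{lemma}

\begin{proof}
Let $\Phi_i=[\nabla a]_{q,i}+[P]_{q,i}$. Subtract from $F_1$ and $h$ their means over $B_i$, and cut these two functions and $f$ off to $B_i$. Let $(a',P')$ solve \eqref{stokes} in $\R^3$ with these data. The Calder\'on--Zygmund estimate gives $\|\nabla a'\|_{q,i}+\|P'\|_{q,i}\lesssim g_i$.

In $B_i$ the remainder $(a'',P'')=(a-a',P-P')$ has constant divergence and satisfies $\alpha_1\Delta a''=\nabla P''$. So $P''$ is harmonic and $\nabla a''$ is biharmonic. Their oscillations on $B_{i+n}$ are thus at most $C2^{-n}$ times those on $B_i$, and
\[
\Phi_{i+n}\le C2^{-n}\Phi_i+C_ng_i .
\]
Fix $n$ with $C2^{-n}\le2^{-n/2}$ and iterate, using $\Phi_{i+l}\le C_n\Phi_i$ for $0\le l<n$. We conclude with \eqref{top} and $[\Sigma]_{q,j}\lesssim\Phi_j+g_j$.
\end{proof}

\section{Estimates along a trajectory}\label{s5}

Let $X$ be a trajectory on $[t_0,t_1]$ with $B(X(t),2R)\subset D'$ for all $t$. The balls $B_j$ are now centred at $X(t)$. Fix $\psi\in C_c^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. For $j\ge1$ let $\psi_j=\psi((x-X(t))/\rho_j)$, which is supported in $B_{j-1}$. Define
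\begin{gather*}
E_j=\frac{\int\psi_jE}{\int\psi_j},\qquad A_j=E_j+A(z)(t,X(t)),\\
e_j=\rho_j^{-3}\int\psi_j|E-E_j|^2,\qquad d_j^2=\frac1{|B_j|}\int_{B_j}(|A|^2+|A_j|^2)|A-A_j|^2 .
\end{gather*}
With $\gamma_j=2^{2\delta j}$, set
\[
m_J=1+\max_{0\le j\le J}\|\nabla y\|_{4,j},\qquad Y_J=1+\sum_{j=1}^J\gamma_je_j,\qquad K_J=\sum_{j=1}^J\gamma_jd_j^2 .
\]
These increase with $J$, and their limits are denoted by the index $\infty$. Note that
\begin{equation}\label{mM}
m_\infty\le1+M(t,X(t))\lesssim m_\infty+\Theta^{1/4}.
\end{equation}

\subsection{The main estimate}

\begin{prop}\label{main}
There are constants $c,C_0>0$ such that, for all $J\ge1$ and $t\in[t_0,t_1]$,
\begin{equation}\label{gron}
Y_J(t)+c\int_{t_0}^tK_J\,ds\le Y_J(t_0)\exp\Big(C_0\int_{t_0}^t(m_J^2+\Theta)\,ds\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: oscillation of the stress.}
Let $o_j=[E]_{2,j}$. Then $o_0\lesssim1$ and, for $j\ge1$,
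\begin{equation}\label{oe}
o_j^2\lesssim e_j,\qquad\|E-E_j\|_{2,j-1}\lesssim o_{j-1},\qquad|A_j|\lesssim m_{j-1}.
\end{equation}
By \eqref{data},
\begin{equation}\label{AE}
|(A-A_j)-(E-E_j)|\lesssim\rho_j^{1/2}\quad\text{on }B_{j-1}.
\end{equation}
For matrices $A,B$ we have
\[
S(A)-S(B)=\tfrac12(|A|^2+|B|^2)(A-B)+\tfrac12(|A|^2-|B|^2)(A+B).
\]
Therefore
\begin{equation}\label{mono}
\begin{aligned}
(S(A)-S(B)):(A-B)&\ge\tfrac12(|A|^2+|B|^2)|A-B|^2,\\
|S(A)-S(B)|&\le\tfrac32(|A|^2+|B|^2)|A-B| .
\end{aligned}
\end{equation}
We use \eqref{mono} with H\"older's inequality, and \eqref{korn} with $|A-A_i|^2\le2(|A|^2+|A_i|^2)$. This gives, for $i\ge1$,
\begin{equation}\label{basic}
[S]_{q,i}\lesssim m_id_i,\qquad[\nabla y]_{4,i}^2\lesssim d_i,\qquad[\nabla y]_{2,i}\lesssim o_i+\rho_i^{1/2}.
\end{equation}
Consider any quadratic expression in $(\nabla y,\nabla z)$. Expanding it around the means over $B_i$ shows that its $L^2$ oscillation on $B_i$ is
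\[
\lesssim m_i\big([\nabla y]_{2,i}+\rho_i^{1/2}\big)+[\nabla y]_{4,i}^2 .
\]
Define
\[
b_0=\Theta,\qquad b_i=m_i\big(o_i+d_i+\rho_i^{1/2}\big)+\Theta\rho_i^{1/4}\quad(i\ge1),\qquad\tilde b_j=\sum_{i=0}^j2^{-(j-i)/2}b_i .
\]
By \eqref{data}, \eqref{basic} and Lemma \ref{decay}, for all $j\ge0$,
\begin{equation}\label{bb}
[F_0]_{2,j}+g_j\lesssim b_j,\qquad[\Sigma]_{q,j}\lesssim\tilde b_j .
\end{equation}

\emph{Step 2: the energy identity at one scale.}
We claim that $e_j$ is absolutely continuous on $[t_0,t_1]$ and that
\begin{equation}\label{id}
e_j'=\rho_j^{-3}\int\Big(2\psi_j(E-E_j):D_tE+\big((y-X')\cdot\nabla\psi_j\big)|E-E_j|^2\Big).
\end{equation}
Let $E^\varepsilon$ be a mollification of $E$ in space. It is continuous in time by Lemma \ref{split}(b). Since $E$ and $\nabla y$ are locally in $L^4_{t,x}$, the commutator lemma \cite[Lemma II.1]{DL} gives $D_tE^\varepsilon-(D_tE)^\varepsilon\to0$ locally in $L^2_{t,x}$. By \eqref{DtEq}, $D_tE^\varepsilon\to D_tE$ locally in $L^{4/3}_{t,x}$.

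We have $D_t\psi_j=(y-X')\cdot\nabla\psi_j$, and $E_j$ minimizes $\int\psi_j|E-c|^2$ over constants $c$. So \eqref{id} holds for $E^\varepsilon$. Its integrated form passes to the limit between any two times, because $E(t)\in L^2_{\rm loc}$ for every $t$.

\emph{Step 3: the inequality at one scale.}
Insert \eqref{strain} in \eqref{id}. The term $PI$ disappears because $E-E_j$ is trace free. Since $\int\psi_j(E-E_j)=0$, we may subtract a constant matrix from each of $\Sigma$, $F_0$ and $S$.

For $\Sigma$, subtract its mean $\bar\Sigma$ over $B_{j-1}$. Choose $\ell$ by \eqref{kp} on $B_{j-1}$, with $u=w$ and $\bar A=E_j$. Then $E-E_j=A(w-\ell)$, and $\dv\Sigma=f$ gives
\[
\int\psi_j(E-E_j):(\Sigma-\bar\Sigma)=-2\int(w-\ell)\cdot(\Sigma-\bar\Sigma)\nabla\psi_j-2\int\psi_j\,f\cdot(w-\ell).
\]
By \eqref{kp} and \eqref{oe}, $\|w-\ell\|_{4,j-1}\lesssim\rho_jo_{j-1}$. So by \eqref{bb} the contribution of $\Sigma$ to $e_j'$ is $\lesssim o_{j-1}\tilde b_{j-1}$.

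The contribution of $F_0$ is $\lesssim o_{j-1}[F_0]_{2,j-1}\lesssim o_{j-1}b_{j-1}$.

Since $X'=y(t,X)$, \eqref{korn} gives $|y-X'|\lesssim\rho_jm_{j-1}$ on $B_{j-1}$. Hence the last term in \eqref{id} is $\lesssim m_{j-1}o_{j-1}^2\lesssim o_{j-1}b_{j-1}$.

Finally, by \eqref{AE}, \eqref{mono} and Young's inequality, on $B_{j-1}$
\[
(E-E_j):(S(A)-S(A_j))\ge(|A|^2+|A_j|^2)\big(\tfrac14|A-A_j|^2-C\rho_j\big).
\]
Altogether,
\begin{equation}\label{one}
e_j'+c\,d_j^2\le C\,o_{j-1}\tilde b_{j-1}+C\rho_jm_{j-1}^2 .
\end{equation}
The right side involves only the balls $B_0,\dots,B_{j-1}$.

\emph{Step 4: summation.}
By \eqref{oe}, $\sum_{j=1}^J\gamma_jo_{j-1}^2\lesssim Y_J$. By Young's convolution inequality and $\delta<1/4$,
\[
\sum_{j=0}^{J-1}\gamma_j\tilde b_j^2\lesssim\sum_{j=0}^{J-1}\gamma_jb_j^2\lesssim m_J^2(Y_J+K_J)+\Theta^2 .
\]
Multiply \eqref{one} by $\gamma_j$, sum over $1\le j\le J$ and apply the Cauchy--Schwarz inequality:
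\[
Y_J'+cK_J\le CY_J^{1/2}\big(m_J(Y_J+K_J)^{1/2}+\Theta\big)+Cm_J^2 .
\]
Since $Y_J\ge1$, Young's inequality gives $Y_J'+\frac c2K_J\le C_0(m_J^2+\Theta)Y_J$. For finite $J$ the coefficient is integrable in time, so Gronwall's lemma gives \eqref{gron}.
\end{proof}

\subsection{Control of the small scales}
The coefficient $m_J$ in \eqref{gron} can be controlled from a fixed larger scale. Let
\[
\tau=t_1-t_0,\qquad\Lambda_k=\int_{t_0}^{t_1}(m_k^2+\Theta)\,dt .
\]

\begin{lemma}\label{close}
There is $\varepsilon_0>0$ with the following property. If $1\le k\le J\le\infty$, $k<\infty$, and
\begin{equation}\label{small}
\tau\,\gamma_k^{-1}\,Y_J(t_0)\,e^{2C_0\Lambda_k}\le\varepsilon_0,
\end{equation}
then $\int_{t_0}^{t_1}m_J^2\,dt\le2\Lambda_k+1$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $J$ finite. Compare the means of $\nabla y$ on consecutive balls and use \eqref{basic}:
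\[
m_J\le m_k+C\sum_{j=k}^J[\nabla y]_{4,j}\le m_k+C\sum_{j=k}^Jd_j^{1/2}\le m_k+C\gamma_k^{-1/4}K_J^{1/4}.
\]
Thus $m_J^2\le2m_k^2+\varphi'$, where $\varphi(t)=C\gamma_k^{-1/2}\int_{t_0}^tK_J^{1/2}ds$. By the Cauchy--Schwarz inequality, \eqref{gron} and \eqref{small},
\[
\varphi(t)^2\le C\tau\gamma_k^{-1}\int_{t_0}^tK_J\,ds\le C\varepsilon_0\,e^{C_0\varphi(t)} .
\]
Choose $\varepsilon_0$ with $C\varepsilon_0e^{C_0}<1$. Then the continuous function $\varphi$, which vanishes at $t_0$, never reaches $1$.
\end{proof}

We also need to compare trajectories. Let $\tilde X$ be a second trajectory. As long as $|\tilde X-X|\le R$, \eqref{korn} gives
\begin{equation}\label{sep}
|(\tilde X-X)'|\lesssim m_J\max\{|\tilde X-X|,\rho_J\},\qquad0\le J\le\infty,\quad\rho_\infty=0 .
\end{equation}

\section{Proofs of the main results}\label{s6}

\subsection{Proof of Theorem \ref{thm1}(i)}
A regular trajectory clearly satisfies \eqref{crit}. Conversely, assume \eqref{crit}, so that $m_\infty\in L^2(0,t)$ by \eqref{mM}. Choose $D'$ and $R$ with $B(X(s),3R)\subset D'$ for $s\le t$.

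Let $k\ge1$. By \eqref{sep} with $J=\infty$ and Gronwall's lemma, there is $r=r(k)>0$ with the following property. For any $s\le t$ and $x\in B(X(s),r)$, a trajectory $\tilde X$ through $(s,x)$ extends to $[0,t]$ and stays within distance $\rho_k$ of $X$. We mark the quantities attached to $\tilde X$ with a tilde.

For $1\le j\le k$ we have $B(\tilde X,\rho_j)\subset B(X,\rho_{j-1})$. Hence $\tilde m_k^2\lesssim m_\infty^2+\Theta$, and so $\tilde\Lambda_k\le\Lambda$ for a constant $\Lambda$ independent of $k$ and $\tilde X$. Also $\tilde Y_\infty(0)$ is bounded uniformly in $\tilde X$, because $E(0)=A(y_0)-A(z(0))$ is locally $C^{1/2}$. We can therefore fix $k$ so large that \eqref{small} holds on $[0,t]$, with $J=\infty$, for all these trajectories. Lemma \ref{close} and Proposition \ref{main} give
\begin{equation}\label{tube}
\int_0^t\tilde m_\infty^2\,ds\le2\Lambda+1,\qquad\sup_{[0,t]}\tilde Y_\infty\le C',
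\end{equation}
with $C'$ independent of $\tilde X$. By \eqref{basic} and \eqref{oe},
\[
[\nabla y(s)]_{2,B(x,\rho_j)}\le C''\rho_j^\delta\qquad\text{for all }s\le t,\ x\in B(X(s),r),\ j\ge1 .
\]
Campanato's characterization of H\"older spaces, together with the $H^1$ bound on $y$, now bounds $\nabla y(s)$ in $C^\delta(B(X(s),r/2))$, uniformly in $s$. So $X$ is regular.

It remains to find the first singular time. Suppose $X$ is regular on $[0,s]$, where $s=0$ is allowed. Then $Y_\infty(s)<\infty$ by \eqref{gron}. So \eqref{small} holds on $[s,s+\tau]$ with $k=1$, $J=\infty$ and $\tau$ small. By Lemma \ref{close} and \eqref{crit}, $X$ is regular on $[0,s+\tau]$. Hence, if $X$ is not regular, the supremum of such $s$ is positive and is not attained. It is the first singular time. \qed

\subsection{Proof of Theorem \ref{thm1}(ii)}
By \eqref{tube} and (i), each point of a thin tube around a regular trajectory lies on a regular trajectory. So $\mathcal R$ is open. The local H\"older bound and the weak continuity of $y$ in time imply that $\nabla y$ is continuous on $\mathcal R$.

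Extend $y$ by zero. Since $y\cdot\eta=0$, the density $1_D$ is a stationary solution of the continuity equation in $\R^3$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a finite measure $\pi$ on $C([0,T];\R^3)$ with two properties. It is concentrated on absolutely continuous solutions of $X'=y(t,X)$. For every $t$, its image under $X\mapsto X(t)$ is Lebesgue measure on $D$.

Let $\zeta\in C^2(\overline D)$ be positive in $D$ and equal to $\operatorname{dist}(\cdot,\partial D)$ near $\partial D$. Then $y\cdot\nabla\zeta\in W^{1,4}_0(D)$ for a.e.\ $t$. By Hardy's inequality,
\[
\int\!\!\int_0^T\frac{|y\cdot\nabla\zeta|}{\zeta}(t,X(t))\,dt\,d\pi=\int_0^T\!\!\int_D\frac{|y\cdot\nabla\zeta|}{\zeta}\,dx\,dt<\infty .
\]
So for $\pi$-a.e.\ $X$, the function $\log\zeta(X(t))$ stays bounded, and $X$ never reaches $\partial D$.

Next, $M^4$ is the Hardy--Littlewood maximal function of $1_D|\nabla y|^4$. The weak type $(1,1)$ inequality gives $\int_DM^2dx\le C|D|^{1/2}\|\nabla y\|_{L^4}^2$. Hence
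\[
\int\!\!\int_0^TM(t,X(t))^2\,dt\,d\pi=\int_0^T\!\!\int_DM^2\,dx\,dt<\infty .
\]
By (i), $\pi$-a.e.\ $X$ is a regular trajectory on $[0,T]$. Taking the image of $\pi$ at time $t$ shows that the slice of $\mathcal R$ at time $t$ has full measure. \qed

\subsection{Proof of Theorem \ref{thm2}}
We prove a local statement. Theorem \ref{thm2} follows from it by a countable covering of $D$ and the last assertion of Theorem \ref{thm1}(i).

\begin{prop}\label{dim}
Let $t_*\in(0,T]$ and $D'=B(x_0,4R)\Subset D$. Suppose that $y(t)$ is bounded in $H^2(D')$ for $t<t_*$ close to $t_*$. Then $\dim_{\mathcal H}\big(\mathcal S(t_*)\cap B(x_0,R)\big)\le1$. If $y$ is axisymmetric and $x_0$ is not on the axis, then $x_0\notin\mathcal S(t_*)$.
\end{prop}

\begin{proof}
Constants may now also depend on the $H^2$ bound. We work on $[t_0,t_*]$, where $t_0=t_*-\tau$ and $\tau\le1$ is small. We may assume that $\int_{t_0}^{t_*}\Theta\,dt\le1$, and that trajectories ending in $B(x_0,R)$ stay in $B(x_0,2R)$ on this interval.

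\emph{Step 1: the large scales.}
Since $\nabla y$ is bounded in $L^6(D')$, we have $m_j^2+e_j\lesssim\rho_j^{-1}$. So there is $C_1$ with
\[
m_j^2\le C_1/\rho_j,\qquad Y_j\le C_1\gamma_j/\rho_j .
\]
Let $\varepsilon_1=\varepsilon_0e^{-4C_0}$, and fix $N$ with $C_1/N\le\min\{1,\varepsilon_1/2\}$. For small $\tau$, define $k\ge1$ by $N\tau\le\rho_k<2N\tau$. Then
\[
\Lambda_k\le2,\qquad\tau\gamma_k^{-1}Y_k(t_0)\le\varepsilon_1/2 .
\]

\emph{Step 2: the first bad scale.}
Define $\kappa>0$ by $\kappa\sum_{n\ge1}2^{-2\delta n}=\varepsilon_1/2$. Call an index $j>k$ \emph{bad} for $X$ if
\[
\tau e_j(t_0)>\kappa\,2^{-4\delta(j-k)} .
\]
If there is no bad index in $(k,J]$, then $\tau\gamma_k^{-1}Y_J(t_0)\le\varepsilon_1$. So \eqref{small} holds, and
\begin{equation}\label{five}
\int_{t_0}^{t_*}m_J^2\,dt\le5 .
\end{equation}

For each $x\in\mathcal S(t_*)\cap B(x_0,R)$, choose a trajectory $X$ that ends at $x$ and has first singular time $t_*$. It has a bad index. Otherwise \eqref{five} would hold with $J=\infty$, and since $X$ is regular on $[0,t_0]$, \eqref{crit} would hold on $[0,t_*]$. Let $J+1$ be the first bad index and put $r_x=\rho_J<2N\tau$. Poincar\'e's inequality gives $e_{J+1}\lesssim\rho_J^{-1}\int_{B_J}|\nabla E|^2$. Hence, with $s=1+4\delta$,
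\begin{equation}\label{mass}
\int_{B(X(t_0),r_x)}|\nabla E(t_0)|^2\ge c\,\frac{r_x}\tau\Big(\frac{r_x}{\rho_k}\Big)^{4\delta}\ge c\Big(\frac{r_x}\tau\Big)^s .
\end{equation}

\emph{Step 3: covering.}
By Vitali's lemma, we can select among these balls a countable disjoint family $B(X_n(t_0),r_n)$ such that each chosen $X(t_0)$ lies in some $B(X_n(t_0),5r_n)$. By \eqref{mass}, $\sum_nr_n^s\lesssim\tau^s$.

Now apply \eqref{sep} to $X_n$, with $\rho_J=r_n$, and use \eqref{five}. Gronwall's lemma shows that a trajectory starting in $B(X_n(t_0),5r_n)$ stays within $Cr_n$ of $X_n$ until time $t_*$. The restriction in \eqref{sep} is respected, because $Cr_n<R$ for small $\tau$. Thus
\[
\mathcal S(t_*)\cap B(x_0,R)\subset\bigcup_nB(X_n(t_*),Cr_n),\qquad r_n<2N\tau,\qquad\sum_nr_n^s\lesssim\tau^s .
\]
Letting $\tau\to0$ gives $\mathcal H^s(\mathcal S(t_*)\cap B(x_0,R))=0$. The set does not depend on $\delta$, which can be arbitrarily small. This proves the bound on the dimension.

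\emph{Step 4: axisymmetric solutions.}
Decrease $R$ so that $D'$ is away from the axis. In cylindrical coordinates $|\nabla y|$ is a function of two variables. After decreasing $R$ again, it is bounded in $H^1$ of a planar disc containing the meridian projection of $D'$. The planar inequality $\|g\|_{L^p}\le C\sqrt p\,\|g\|_{H^1}$ gives, for $p\ge4$,
\[
\|\nabla y\|_{4,j}\le\|\nabla y\|_{p,j}\le C\sqrt p\,\rho_j^{-2/p}.
\]
Taking $p=j+4$, we get $m_k^2\le C_2k$ for all $k\ge1$.

Let $X$ end at $x_0$ and be regular on $[0,t]$ for all $t<t_*$. Choose $\tau$ with $2C_0C_2\tau\le\delta\log2$. Then $\gamma_k^{-1}e^{2C_0\Lambda_k}\lesssim2^{-\delta k}$. Moreover $Y_\infty(t_0)<\infty$, by the H\"older bound of Theorem \ref{thm1}(i) with an exponent in $(\delta,1/4)$. So \eqref{small} holds with $J=\infty$ and $k$ large. By Lemma \ref{close} and Theorem \ref{thm1}(i), $X$ is regular on $[0,t_*]$.
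\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Apply It\^o's formula to $\|y\|_V^2$ up to $\tau_n$, as in \cite[Subsection 4.2]{TC}. The constants in that estimate do not depend on the cut-off level, so
\[
\mathbb E\sup_{t<\mathbf t}\|y(t)\|_V^2+\beta\,\mathbb E\int_0^{\mathbf t}\|A\|_{L^4}^4\,dt<\infty .
\]
By Korn's inequality, $y\in L^4(0,\mathbf t;W^{1,4})$ almost surely. By \eqref{Z} and \eqref{weak}, $y(t)$ has a weak limit in $V$ as $t\uparrow\mathbf t$. All the pathwise arguments above therefore apply with $T$ replaced by $\mathbf t$. We still need the hypothesis of Proposition \ref{dim}.

\begin{lemma}\label{H2}
Every $x_0\in D$ has a neighbourhood on which $\|y(t)\|_{H^2}$ stays bounded as $t\uparrow\mathbf t$.
\end{lemma}

\begin{proof}
Take $D'=B(x_0,2R)\Subset D$, and $t_0<\mathbf t$ with $y(t_0)\in H^3$ and $\int_{t_0}^{\mathbf t}\|y\|_{L^\infty}dt\le R/4$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,R/2]$ and to $0$ on $[R,\infty)$. Put
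\[
\chi(t,x)=\vartheta\Big(|x-x_0|+\int_{t_0}^t\|y\|_{L^\infty}ds\Big).
\]
Then $D_t\chi\le0$, $\chi=1$ on $B(x_0,R/4)$, and the spatial derivatives of $\chi$ are bounded. Set
\[
n=\|\chi\nabla E\|_{L^2},\qquad p=\big\|\chi|A|\,|\nabla E|\big\|_{L^2}.
\]

On compact subintervals of $[t_0,\mathbf t)$, $y$ is bounded in $H^3$. There $E\in L^\infty_tH^2_{\rm loc}$ and $F_1,h\in L^\infty_tH^1_{\rm loc}$. So \eqref{stokes} gives $\Sigma,\partial_tE\in L^{4/3}_tH^1_{\rm loc}$. We may thus differentiate \eqref{strain} in space and obtain
\[
\frac{\alpha_1}2(n^2)'\le-\frac{\alpha_1}2\int\chi^2A_{kl}\,\partial_kE:\partial_lE+\int\chi^2\,\partial_kE:\partial_k(\Sigma-F_0-\beta S).
\]

We use the pointwise bounds $|\nabla^2w|\lesssim|\nabla E|$ and $|\nabla^2y|\lesssim|\nabla E|+|\nabla^2z|$. We also use the identity $(\nabla y^TB+B\nabla y):B=A:B^2$, valid for symmetric $B$. These give
\begin{align*}
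\partial_kE:\partial_kS&\ge\tfrac12|A|^2|\nabla E|^2-C|A|^2|\nabla^2z|^2,\\
|\partial_kE:\partial_kF_0|&\lesssim(1+|A|)|\nabla E|^2+g|\nabla E|,
\end{align*}
where $g=(1+|\nabla y|)|\nabla^2z|+|y||\nabla^3z|$ satisfies $\|g\|_{L^2(D')}\lesssim\Theta^{1/4}$.

For the term with $\Sigma$, we integrate by parts and use $\dv\Sigma=f$:
\[
\int\chi^2\,\partial_kE:\partial_k\Sigma=-4\int\chi\,\partial_kw\cdot(\partial_k\Sigma\,\nabla\chi)+2\int f\cdot\partial_k(\chi^2\partial_kw).
\]
This is $\lesssim\Theta^{1/4}\|\chi\nabla\Sigma\|_{L^q}+\Theta^{1/2}(n+1)$. Normalize $P$ to have mean zero on $B(x_0,R)$. Apply the whole space second order Stokes estimate to $(\chi a,\chi P)$, and bound the commutators with $\chi$ by \eqref{top}. We get
\[
\|\chi\nabla\Sigma\|_{L^q}\lesssim\|\chi\nabla F_1\|_{L^q}+\|\chi\nabla h\|_{L^q}+\Theta^{3/4}\lesssim\Theta^{1/4}(p+n)+\Theta^{3/4}.
\]
Collecting all terms,
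\[
(n^2)'+c\,p^2\lesssim n^2+np+\Theta^{1/2}(p+n)+\Theta .
\]
Young's inequality gives $(n^2)'\lesssim n^2+\Theta$. So $n$ is bounded on $[t_0,\mathbf t)$, which proves the lemma.
\end{proof}

The set $\mathcal B$ is closed in $D$ by its definition. Let $x\in D$, and solve the particle equation backward from $(\mathbf t,x)$ for a short time. Before time $\mathbf t$, the velocity is Lipschitz on $\overline D$ and tangent to $\partial D$. So this curve extends to a trajectory $X$ on $[0,\mathbf t]$, which is regular on $[0,t]$ for every $t<\mathbf t$.

If $x\in\mathcal B$, then $X$ is not regular on $[0,\mathbf t]$. Hence $\mathcal B\subset\mathcal S(\mathbf t)$. Lemma \ref{H2} and Proposition \ref{dim} give $\dim_{\mathcal H}\mathcal B\le1$ and the statement on axisymmetric solutions.

If $x\notin\mathcal B$, then \eqref{crit} holds on $[0,\mathbf t]$. Theorem \ref{thm1}(i) then bounds $y(t)$ in $C^{1,\delta}$ near $x$ up to time $\mathbf t$. A finite covering of $K$ completes the proof. \qed

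\begin{remark}
The maximal solution is axisymmetric if the domain, the initial datum and the force are axisymmetric and each $\sigma_k(t,\cdot)$ commutes with rotations about the axis. This follows from pathwise uniqueness. It covers, for example, $G=0$ and the linear noise $\sigma_k(t,\lambda)=c_k\lambda$.
\end{remark}

\end{document}
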